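\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[citecolor=blue,linkcolor=black,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The optimal dissipation rate with Sobolev velocity field]{The optimal dissipation rate for advection diffusion equations with Sobolev velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}

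\begin{abstract}
We determine how slowly the energy dissipated by a passive scalar can vanish with the diffusivity $\nu$ when the velocity field is incompressible and of class $W^{1,p}$. For every $1<p<\infty$, the dissipation and the squared $L^2$ distance from the inviscid solution are $O(\log(1/\nu)^{-p})$, and this order is attained from every nonconstant datum in $W^{1,2}\cap L^\infty$. This proves both halves of a conjecture of Bru\`e and Nguyen and reaches the endpoint left open by Meyer and Seis. We also characterize the rates that a single velocity field can produce, find the sharp rates for unbounded $W^{1,2}$ data, and prove the corresponding endpoint regularity estimate.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main results}

Let $d\ge2$, $\TT^d=\R^d/\Z^d$ and $1<p<\infty$. For a divergence free field $b\in L^1([0,T],W^{1,p}(\TT^d,\R^d))$ and a diffusivity $\nu\ge0$ we consider
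\begin{equation}\label{eq:E}
\partial_tu^\nu+b\cdot\nabla u^\nu=\nu\Delta u^\nu\quad\text{on }(0,T)\times\TT^d,\qquad u^\nu(0,\cdot)=u_0.\tag{$E_\nu$}
\end{equation}
Time is written as a subscript, $\norm{\cdot}_q$ is the norm of $L^q(\TT^d)$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product.

If $u_0\in L^\infty$, the DiPerna--Lions theory gives a unique bounded distributional solution (see \cite{DL}, and \cite{BCC} for $\nu>0$). It belongs to $C([0,T],L^2)$ and satisfies $\norm{u^\nu_t}_\infty\le\norm{u_0}_\infty$ and
\begin{equation}\label{eq:energy}
\norm{u_0}_2^2-\norm{u^\nu_t}_2^2=D_\nu(t):=2\nu\int_0^t\norm{\nabla u^\nu_\tau}_2^2\di\tau,
\end{equation}
with $D_0=0$. Solutions with $u_0\in L^2$ are defined by linearity and density. Besides the dissipation $D_\nu$ we study the vanishing viscosity error
\[
R_\nu(t):=\norm{u^\nu_t-u^0_t}_2^2 .
\]
Both quantities tend to zero with $\nu$, and the question is how fast.

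\subsection*{Logarithmic bounds on the dissipation}
Suppose that $u_0\in W^{1,2}\cap L^\infty$. For $p>2$ and $b\in L^\infty_tW^{1,p}_x$, Bru\`e and Nguyen \cite{BN} proved
\[
D_\nu(t)\lesssim\log(1/\nu)^{-(p-1)},\qquad R_\nu(t)\lesssim\log(1/\nu)^{-(p-2)}.
\]
They also showed, for one datum and along a sequence of diffusivities, that the exponent cannot exceed $p\frac{p-1}{p-2}$ in the first bound or $p$ in the second. They conjectured that $D_\nu$ is $O(\log(1/\nu)^{-p})$, and that every exponent larger than $p$ fails for $D_\nu$.

Bonicatto, Ciampa and Crippa \cite{BCC} bounded $R_\nu$ with exponent $1$. The best upper bound on $D_\nu$ that we know of is due to Meyer and Seis \cite{MS}. For $p>1$ and $b\in L^1_tW^{1,p}_x$ they obtain every exponent \emph{strictly smaller} than $p$, for both quantities, and they identify the Littlewood--Paley inequality that is missing at the endpoint. Huysmans and Said \cite{HS} bound the low frequencies of $u^\nu-u^0$ in $L^p$ by $\log(1/\nu)^{-1}$. Combined with the regularity estimate of \cite{BN}, this gives the exponent $p$ for $R_\nu$ when $p\le2$. The related bound on the rate of enhanced dissipation is due to Seis \cite{Seis}.

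\subsection*{The sharp rate}
Our first result is the conjectured upper bound, in the whole range $p>1$.

\begin{theorem}\label{thm:upper}
Let $1<p<\infty$, let $b\in L^1([0,T],W^{1,p}(\TT^d,\R^d))$ be divergence free, and let $u_0\in W^{1,2}\cap L^\infty$. If $t\le T$ and $0<\nu t<1$, then
\begin{equation}\label{eq:upper}
D_\nu(t)+R_\nu(t)\le C_p\left[\sqrt{\nu t}\,\norm{\nabla u_0}_2^2+\norm{u_0}_\infty^2\left(\frac{\int_0^t\norm{\nabla b_\tau}_p\di\tau}{\log(1/(\nu t))}\right)^{p}\right].
\end{equation}
The constant depends only on $p$.
\end{theorem}

The dependence on $\nu$ and on the size of $b$ is optimal for each individual datum. Let $\cB_M$ be the set of divergence free $b\in L^\infty([0,1],W^{1,p}(\TT^d,\R^d))$ with $\norm{\nabla b}_{L^\infty_tL^p_x}\le M$.

\begin{theorem}\label{thm:lower}
Let $1<p<\infty$ and let $u_0\in W^{1,2}\cap L^\infty$ be nonconstant. There are $c,\nu_0>0$, depending on $u_0,p,d$, such that for all $0<\nu<\nu_0$ and $M\ge1$ some $b\in\cB_M$ satisfies
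\[
\min\{D_\nu(1),R_\nu(1)\}\ge c\,\min\Big\{1,\frac{M}{\log(1/\nu)}\Big\}^p .
\]
\end{theorem}

By \eqref{eq:upper} and the trivial bound $D_\nu+R_\nu\le4\norm{u_0}_2^2$, the suprema of $D_\nu(1)$ and $R_\nu(1)$ over $\cB_M$ are therefore both comparable to $\min\{1,M/\log(1/\nu)\}^p$.

The field in Theorem \ref{thm:lower} depends on $\nu$. The rates produced by a single field can also be described exactly. Set
\[
I_j:=\{\nu:\ 2^j\le\log(1/\nu)<2^{j+1}\},\qquad j\ge0 .
\]

\begin{theorem}\label{thm:single}
Let $1<p<\infty$ and $u_0\in W^{1,2}\cap L^\infty$.
\begin{itemize}
\item[(i)] For every divergence free $b\in L^1([0,1],W^{1,p}(\TT^d,\R^d))$,
\[
\sum_{j\ge0}2^{jp}\sup_{\nu\in I_j}\big(D_\nu(1)+R_\nu(1)\big)\le C_p\Big(\norm{\nabla u_0}_2^2+\norm{u_0}_\infty^2\norm{\nabla b}_{L^1_tL^p_x}^p\Big).
\]
\item[(ii)] If $u_0$ is nonconstant and $\gamma_j\ge0$ satisfy $\sum_j2^{jp}\gamma_j<\infty$, there is $b\in\cB_1$ with
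\[
\inf_{\nu\in I_j}\min\{D_\nu(1),R_\nu(1)\}\ge\gamma_j\qquad\text{for all large }j .
\]
\end{itemize}
\end{theorem}

Thus, for nonconstant $u_0$ and nonincreasing $f\ge0$, there is a field with $D_\nu(1)\ge f(\log(1/\nu))$ for all small $\nu$ \emph{if and only if}
\[
\int^\infty f(L)\,L^{p-1}\di L<\infty .
\]
Taking $f(L)=L^{-p}(\log L)^{-2}$ gives one field for which $\log(1/\nu)^rD_\nu(1)\to\infty$ for every $r>p$. This is the second half of the conjecture, with a full limit in place of a limit superior. By (i), every fixed field has $D_\nu(1)=o(\log(1/\nu)^{-p})$. By (ii) with a sparse sequence $\gamma_j$, this $o(\cdot)$ admits no rate.

\subsubsection*{Idea of the proof of Theorem \ref{thm:upper}}
We follow the energy of the solution filtered by the heat semigroup. Its time derivative is a commutator, which can be written exactly as an integral along the heat flow. This identity is not new. It appears in the turbulence literature \cite{Johnson}, and it is the starting point of the work of Bru\`e, Colombo, De Philippis and Johansson \cite{BCDJ}, who use it to reprove the logarithmic regularity of solutions to the transport equation. We estimate the commutator by H\"older's inequality with respect to the Carleson measure generated by the bounded solution. This uses the $L^\infty$ norm without loss and so reaches the endpoint. We then apply the estimate to the pairing of $u^\nu$ with $u^0$, which controls $D_\nu$ and $R_\nu$ together.

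\subsubsection*{Idea of the proof of Theorem \ref{thm:lower}}
A field with a H\"older hyperbolic point first brings two different values of $u_0$ into contact, at bounded cost. We then run the exponential mixer of Alberti, Crippa and Mazzucato \cite{ACM}, at speed $K\sim\log(1/\nu)$, in a ball of radius $\lambda$ centred on the resulting jump. This costs $K\lambda^{d/p}$ in $W^{1,p}$ and dissipates an energy of order $\lambda^d$. The dissipation is detected by using the mixed scalar as a test function, a dual form of the balanced growth criterion of \cite{DEIJ}. Patching rescaled mixers goes back to \cite{ACMloss,BNreg}, and loss of Sobolev regularity from every nonconstant datum was shown in \cite{CEIM}.

\subsubsection*{Applications}
The boundedness of the datum can be dropped, at a price that we compute.

\begin{theorem}\label{thm:unbounded}
Let $b$ be as in Theorem \ref{thm:upper} and $u_0\in W^{1,2}\cap L^q$ with $2<q<\infty$. Then \eqref{eq:upper} holds with $\norm{u_0}_q$ in place of $\norm{u_0}_\infty$ and with the outer exponent $p$ replaced by $p(1-2/q)$. Moreover, for small $\nu$,
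\[
\sup_{b\in\cB_1,\ \norm{u_0}_{W^{1,2}}\le1}D_\nu(1)\ \sim_{p,d}\
\begin{cases}
\log(1/\nu)^{-2p/d}&\text{if }d\ge3,\\
\log(1/\nu)^{-p}\log\log(1/\nu)&\text{if }d=2,
\end{cases}
\]
and the same holds for $R_\nu(1)$.
\end{theorem}

The range $p>1$ in Theorem \ref{thm:upper} cannot be enlarged. The counterexample of Bou-Rabee and Cooperman \cite{BC} to Bressan's mixing conjecture shows that \eqref{eq:upper} is false for $p=1$. We do not determine the correct rate in that case.

\subsection*{Organization of the paper}
Section \ref{sec:reg} contains the commutator estimate and an endpoint regularity theorem. Section \ref{sec:slow} proves Theorems \ref{thm:lower} and \ref{thm:single}(ii). Section \ref{sec:log} proves Theorems \ref{thm:upper}, \ref{thm:single}(i) and \ref{thm:unbounded}, and treats $p=1$. The proof of Theorem \ref{thm:upper} depends only on Section \ref{sec:reg}, so we may use that theorem in Section \ref{sec:slow}.

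\section{Regularity result}\label{sec:reg}

Define
\[
\norm{f}_{H^{\log,p}}^2:=\sum_{k\in\Z^d}\log(2+|k|)^p|\hat f(k)|^2 .
\]
The following estimate was conjectured in the remark that closes \cite[Section 1]{BN}.

\begin{theorem}\label{thm:reg}
Let $b$ be as in Theorem \ref{thm:upper} and $u_0\in H^{\log,p}\cap L^\infty$. For all $\nu>0$ and $t\le T$,
\[
\norm{u^\nu_t}_{H^{\log,p}}^2+\nu\int_0^t\norm{\nabla u^\nu_\tau}_{H^{\log,p}}^2\di\tau\le C_p\left[\norm{u_0}_{H^{\log,p}}^2+\norm{u_0}_\infty^2\Big(\int_0^t\norm{\nabla b_\tau}_p\di\tau\Big)^p\right].
\]
\end{theorem}

The bound on the first term is known: see \cite{CDL,Leger,BNreg} for the transport equation and \cite{BN} for $\nu>0$. The full estimate was proved in \cite{MS} for the spaces $H^{\log,q}$ with $1\le q<p$.

\subsection{Commutator estimate along the heat flow}
Let $P_s=e^{s\Delta}$ and
\[
Q_s(f):=\norm{f}_2^2-\norm{P_sf}_2^2=\langle f,(1-P_{2s})f\rangle=2\int_0^s\norm{\nabla P_\sigma f}_2^2\di\sigma .
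\]
The last integrand is nonincreasing in $\sigma$, so
\begin{equation}\label{eq:Q}
2s\norm{\nabla P_sf}_2^2\le Q_s(f)\le2s\norm{\nabla f}_2^2 .
\end{equation}
For a divergence free $b\in W^{1,1}(\TT^d,\R^d)$ and $u,v\in L^\infty(\TT^d)$, set
\[
\cC_s(u,v):=\int_{\TT^d}\big(u\,b\cdot\nabla P_{2s}v+v\,b\cdot\nabla P_{2s}u\big)\di x .
\]
Suppose that $u$ and $v$ are bounded solutions with the same time dependent field and with diffusivities $\nu,\nu'\ge0$. Applying $P_s$ to the equations shows that $P_su,P_sv\in W^{1,1}([0,T],L^2)$ for $s>0$, and that
\begin{equation}\label{eq:pairing}
\frac{\di}{\di t}\langle P_su_t,P_sv_t\rangle=\cC_s(u_t,v_t)-(\nu+\nu')\langle\nabla P_su_t,\nabla P_sv_t\rangle ,
\end{equation}
where the commutator is formed with $b_t$.

In the rest of this subsection time is frozen. We use the measure
\[
\di\omega:=\big(|\nabla P_su|^2+|\nabla P_sv|^2\big)\di x\di s\qquad\text{on }\TT^d\times(0,\infty).
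\]

\begin{lemma}\label{lem:comm}
If $w:(0,\infty)\to[0,\infty)$ is nonincreasing, then
\[
\int_0^\infty|\cC_s(u,v)|\,w(s)\frac{\di s}{s}\le4\int w(s)\,P_s|\nabla b|\di\omega .
\]
\end{lemma}

\begin{proof}
Put $g=|\nabla b|$ and $E(s)=\int P_sg\,(|\nabla P_su|^2+|\nabla P_sv|^2)\di x$. Fix $s>0$ and define, for $0\le\sigma\le s$,
\[
F(\sigma):=\int\big(P_\sigma u\,P_\sigma b\cdot\nabla P_{2s-\sigma}v+P_\sigma v\,P_\sigma b\cdot\nabla P_{2s-\sigma}u\big)\di x .
\]
This function is continuous, $F(0)=\cC_s(u,v)$, and $F(s)=\int P_sb\cdot\nabla(P_su\,P_sv)\di x=0$. For $\sigma>0$ we differentiate, integrate by parts, and use $B\Delta U+U\Delta B-\Delta(UB)=-2\sum_k\partial_kU\partial_kB$. This gives
\[
F'(\sigma)=-2\sum_k\int\partial_kP_\sigma b\cdot\big(\partial_kP_\sigma u\,\nabla P_{2s-\sigma}v+\partial_kP_\sigma v\,\nabla P_{2s-\sigma}u\big)\di x .
\]
Since $|\nabla P_\sigma b|\le P_\sigma g$, the Cauchy--Schwarz inequality yields
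\[
|F'(\sigma)|\le2E(\sigma)^{1/2}\Big(\int P_\sigma g\,\big(|\nabla P_{2s-\sigma}u|^2+|\nabla P_{2s-\sigma}v|^2\big)\di x\Big)^{1/2}.
\]
By Jensen's inequality, $|\nabla P_{2s-\sigma}u|^2\le P_{s-\sigma}|\nabla P_su|^2$, and likewise for $v$. Moving $P_{s-\sigma}$ onto $P_\sigma g$, we see that the last integral is at most $E(s)$. Hence
\[
|\cC_s(u,v)|\le2E(s)^{1/2}\int_0^sE(\sigma)^{1/2}\di\sigma .
\]
Let $f=(wE)^{1/2}$. The monotonicity of $w$ and Hardy's inequality give
\[
\int_0^\infty|\cC_s(u,v)|\,w(s)\frac{\di s}{s}\le2\int_0^\infty f(s)\,\frac1s\int_0^sf(\sigma)\di\sigma\di s\le4\int_0^\infty f^2\di s .\qedhere
\]
\end{proof}

The next lemma is Carleson's embedding theorem for the heat extension. We include a monotonicity proof, in the style of the Bellman function method (cf.\ \cite{PV}), whose constant does not depend on the dimension. As usual $q'=q/(q-1)$.

\begin{lemma}\label{lem:carleson}
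Let $1<q<\infty$, $0\le g\in L^q$ and $\norm{u}_\infty\le1$. Then
\[
\int_0^\infty\!\!\int(P_sg)^q|\nabla P_su|^2\di x\di s\le5q'\norm{g}_q^q .
\]
\end{lemma}

\begin{proof}
We may assume $g\not\equiv0$. For $s>0$, the functions $G=P_sg>0$ and $U=P_su$ are smooth, $|U|\le1$, and
\begin{align*}
\frac{\di}{\di s}\int G^qU^2&=-\int\Big(q(q-1)G^{q-2}U^2|\nabla G|^2+4qG^{q-1}U\,\nabla G\cdot\nabla U+2G^q|\nabla U|^2\Big)\\
&\le-\int G^q|\nabla U|^2+4q^2\int G^{q-2}|\nabla G|^2 .
\end{align*}
Also $\frac{\di}{\di s}\int G^q=-q(q-1)\int G^{q-2}|\nabla G|^2$. Therefore
\[
\int G^q|\nabla U|^2\le-\frac{\di}{\di s}\int G^q(U^2+4q').
\]
Integrate in $s$ and use $\int G^q\le\norm{g}_q^q$.
\end{proof}

We now choose the weight. Given $a>1$ and $0<s_0<r$, let
\begin{equation}\label{eq:mu}
L:=\log\frac{r}{s_0},\qquad\ell(s):=\min\Big\{1,\frac{\log_+(r/s)}{L}\Big\},\qquad\di\mu:=\frac aL\,\ell(s)^{a-1}\mathbf 1_{(s_0,r)}(s)\frac{\di s}{s}.
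\end{equation}
Then $\mu$ is a probability measure and $\mu([s,\infty))=\ell(s)^a$.

\begin{proposition}\label{prop:flux}
Let $1<q\le a$ and $\norm{u}_\infty,\norm{v}_\infty\le1$. Suppose that $|\nabla b|\le g_1+g_2$ with $g_1,g_2\ge0$, and set $z=\frac12\int(Q_s(u)+Q_s(v))\di\mu(s)$. Then
\[
\int|\cC_s(u,v)|\di\mu(s)\le\frac{C_{a,q}}{L}\Big(\norm{g_1}_a\,z^{1-1/a}+\norm{g_2}_q\,z^{1-1/q}\Big).
\]
\end{proposition}

\begin{proof}
By Fubini's theorem, $\int\ell^a\di\omega=z$. Lemma \ref{lem:comm} with $w=\ell^{a-1}$ bounds the left hand side by
\[
\frac{4a}{L}\int\ell^{a-1}(P_sg_1+P_sg_2)\di\omega .
\]
Since $0\le\ell\le1$ and $(a-1)q'\ge(a-1)a'=a$, H\"older's inequality and Lemma \ref{lem:carleson} give
\[
\int\ell^{a-1}P_sg_2\di\omega\le\Big(\int(P_sg_2)^q\di\omega\Big)^{1/q}\Big(\int\ell^a\di\omega\Big)^{1/q'}\le(10q')^{1/q}\norm{g_2}_q\,z^{1-1/q}.
\]
The term with $g_1$ is the case $q=a$ of this inequality.
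\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
Normalize $\norm{u_0}_\infty=1$ and write $u=u^\nu$. By \eqref{eq:energy} and \eqref{eq:pairing},
\[
\frac{\di}{\di t}Q_s(u_t)+2\nu Q_s(\nabla u_t)=-\cC_s(u_t,u_t).
\]
Take $a=p$ and $r=1$ in \eqref{eq:mu}, and set
\[
y(t):=\int\Big(Q_s(u_t)+2\nu\int_0^tQ_s(\nabla u_\tau)\di\tau\Big)\di\mu(s).
\]
Proposition \ref{prop:flux} with $g_2=0$ gives $y'\le C_pL^{-1}\norm{\nabla b_t}_p\,y^{1-1/p}$. Hence
\[
L^py(t)\le C_p\Big[L^py(0)+\Big(\int_0^t\norm{\nabla b_\tau}_p\di\tau\Big)^p\Big].
\]
As $s_0\downarrow0$, the quantity $L^p\int Q_s(f)\di\mu$ increases to $\sum_k\Lambda(k)|\hat f(k)|^2$, where
\[
\Lambda(k)=p\int_0^1\big(1-e^{-8\pi^2|k|^2s}\big)\log(1/s)^{p-1}\frac{\di s}{s}.
\]
We have $\Lambda(0)=0$. For $k\ne0$, splitting the integral at $s=(8\pi^2|k|^2)^{-1}$ shows that $\Lambda(k)\sim_p\log(2+|k|)^p$. Adding \eqref{eq:energy} to account for the zero mode completes the proof.\qed

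\section{Proof of Theorem \ref{thm:lower}: existence of slowly dissipating solutions}\label{sec:slow}

Both lower bounds come from one construction. Throughout, $\lambda_m:=2^{-m}$.

\begin{proposition}\label{prop:construction}
Let $1<p<\infty$ and let $u_0\in W^{1,2}\cap L^\infty$ be nonconstant. There are $c_0,\nu_0\in(0,1)$, $C_0>0$ and $m_0\in\mathbb N$ with the following property. For every sequence $K_m\ge0$, $m\ge m_0$, with $S:=\sum_m\lambda_m^dK_m^p<\infty$, there is $b\in\cB_M$, where $M^p=\max\{1,C_0S\}$, such that
\[
\min\{D_\nu(1),R_\nu(1)\}\ge c_0\lambda_m^d
\]
whenever $0<\nu<\nu_0$ and $m\ge m_0$ satisfy
\begin{equation}\label{eq:conditions}
K_m\ge10\log(1/\nu)\qquad\text{and}\qquad\lambda_m^d\ge\log(1/\nu)^{-p-1}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower} given Proposition \ref{prop:construction}]
Put $L=\log(1/\nu)$ and let $m\ge m_0$ be the least integer with $C_0\lambda_m^d(10L)^p\le M^p$. Take $K_m=10L$ and let all other terms of the sequence vanish. By minimality, $\lambda_m^d\ge c\min\{1,M/L\}^p$. Since $M\ge1$, this is at least $L^{-p-1}$ when $\nu$ is small, so \eqref{eq:conditions} holds.
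\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}(ii) given Proposition \ref{prop:construction}]
Increasing $\gamma_j$, we may assume that $\gamma_j\ge2^{-j(p+1)}$. Let $m(j)$ be the largest integer with $c_0\lambda_{m(j)}^d\ge\gamma_j$. Then $c_0\lambda_{m(j)}^d<2^d\gamma_j$ and $m(j)\to\infty$. Choose $j_0$ so large that $m(j)\ge m_0$ for $j\ge j_0$, and set
\[
K_m:=\max\{10\cdot2^{j+1}:\ j\ge j_0,\ m(j)=m\},
\]
with $K_m=0$ if this finite set is empty. Then $S\le C\sum_{j\ge j_0}2^{jp}\gamma_j$, so $C_0S\le1$ once $j_0$ is large. For $j\ge j_0$ and $\nu\in I_j$, both conditions in \eqref{eq:conditions} hold with $m=m(j)$.
\end{proof}

\subsection{Dissipation in a small ball}
We use the smooth quasi-self-similar mixer of \cite[Section 8]{ACM}, in the form recorded in \cite[Theorem 4.1]{BDL}. It consists of smooth solutions $(v_n,\theta_n)$, $n\ge0$, of
\[
\partial_t\theta_n+v_n\cdot\nabla\theta_n=0,\qquad\operatorname{div}v_n=0\qquad\text{on }[0,1]\times[0,1]^2,
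\]
compactly supported in space in $(0,1)^2$, with $\theta_n(1,\cdot)=\theta_{n+1}(0,\cdot)$. At every time they satisfy
\[
\norm{v_n}_{C^1}\le C,\qquad\norm{\theta_n}_\infty\le10,\qquad\norm{\theta_n}_2=1,\qquad\norm{\nabla\theta_n}_\infty\le C5^n,
\]
and $\theta_n$ has zero mean on each square of the grid of side $5^{-n}/2$.

\begin{lemma}\label{lem:mixer}
There are a divergence free field $V$ and a locally Lipschitz solution $\rho$ of $\partial_\tau\rho+V\cdot\nabla\rho=0$ on $[0,\infty)\times\R^d$, both compactly supported in space in the unit ball $B_1$, such that for all $\tau\ge0$ and $f\in W^{1,2}(B_1)$
\[
\norm{V_\tau}_{W^{1,\infty}}+\norm{\rho_\tau}_\infty\le C,\qquad\norm{\nabla\rho_\tau}_\infty\le C5^\tau,\qquad\Big|\int f\rho_\tau\di x\Big|\le C5^{-\tau}\norm{\nabla f}_{L^2(B_1)},
\]
and
\begin{equation}\label{eq:half}
\int_{\{x_1>0\}}\rho_0\di x=1=-\int_{\{x_1<0\}}\rho_0\di x .
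\end{equation}
\end{lemma}

\begin{proof}
In the plane, run $(v_n,\theta_n)$ during $[n,n+1]$ and extend by zero. The third bound follows from Poincar\'e's inequality on each square of the grid.

The integral of $\rho_0$ over some half plane is nonzero. Otherwise all one dimensional marginals of $\rho_0$ would vanish, and so would its Fourier transform. After a rigid motion this half plane is $\{x_1>0\}$.

If $d\ge3$, write $x=(x',x'')\in\R^2\times\R^{d-2}$ and take the field $(\chi(x'')V_\tau(x'),0)$ and the scalar $\zeta(x'')\rho_\tau(x')$. Here $\chi,\zeta\in C_c^\infty(\R^{d-2})$, $\int\zeta=1$, and $\chi=1$ on the support of $\zeta$. The third bound is obtained slice by slice.

Finally, dilate to fit everything into $B_1$ and multiply $\rho$ by a constant. Since $\rho_0$ has zero mean, we obtain \eqref{eq:half}.
\end{proof}

We say that $b$ \emph{mixes the ball $B_\lambda(x_0)$ at speed $K$} if
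\begin{equation}\label{eq:patch}
b_t(x)=\lambda K\,V\Big(K\big(t-\tfrac13\big),\frac{x-x_0}{\lambda}\Big)\qquad\text{for }x\in B_\lambda(x_0),\ \tfrac13<t<\tfrac23,
\end{equation}
and $b_t\equiv0$ on $\TT^d$ for $t>\frac23$. In that case $\int_{B_\lambda(x_0)}|\nabla b_t|^p\le C_0\lambda^dK^p$ for $\frac13<t<\frac23$, with $C_0=C_0(p,d)$.

\begin{lemma}\label{lem:ball}
Let $0<\nu<1/3$, $\sqrt\nu\le\lambda\le1/4$ and $K\ge10\log(1/\nu)$. Suppose that the divergence free field $b\in L^\infty([0,1],W^{1,p})$ mixes $B_\lambda(x_0)$ at speed $K$. For $u_0\in L^\infty$ put
\[
J:=\int_{B_1}u^0_{1/3}(x_0+\lambda y)\,\rho_0(y)\di y .
\]
Then, with $c,C>0$ depending only on $d$,
\[
\min\{D_\nu(1),R_\nu(1)\}^{1/2}\ge c\,\lambda^{d/2}|J|-CR_\nu(\tfrac13)^{1/2}-C\nu\norm{u_0}_2 .
\]
\end{lemma}

\begin{proof}
For $\frac13\le t\le\frac23$ write $\tau=K(t-\frac13)$ and $\varphi_t(x)=\rho_\tau((x-x_0)/\lambda)$. This is a Lipschitz solution of the transport equation with field $b$. By scaling,
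\begin{equation}\label{eq:phi}
\norm{\varphi_t}_2\le C\lambda^{\frac d2},\qquad\norm{\nabla\varphi_t}_2\le C\lambda^{\frac d2-1}5^\tau,\qquad|\langle f,\varphi_t\rangle|\le C\lambda^{\frac d2+1}5^{-\tau}\norm{\nabla f}_2 .
\end{equation}
Testing the equations with $\varphi$ gives
\[
\frac{\di}{\di t}\langle u^\nu_t,\varphi_t\rangle=-\nu\langle\nabla u^\nu_t,\nabla\varphi_t\rangle,\qquad\langle u^0_t,\varphi_t\rangle=\lambda^dJ .
\]

\emph{The dissipation.} Let $D=D_\nu(1)$ and define $\tau_*\ge0$ by $25^{\tau_*}=\lambda^2K/\nu$. Since $K\ge10\log(1/\nu)\ge10$, we have
\[
\tau_*+1\le\tfrac13\big(\log K+K/10\big)+1\le K/3 .
\]
The times with $\tau\in[\tau_*,\tau_*+1]$ thus form a subinterval of $[\frac13,\frac23]$ of length $1/K$. It contains a time $t_*$ with $\norm{\nabla u^\nu_{t_*}}_2^2\le KD/\nu$. By \eqref{eq:phi} and the Cauchy--Schwarz inequality,
\begin{align*}
|\langle u^\nu_{1/3},\varphi_{1/3}\rangle|&\le|\langle u^\nu_{t_*},\varphi_{t_*}\rangle|+\nu\int_{1/3}^{t_*}\norm{\nabla u^\nu_t}_2\norm{\nabla\varphi_t}_2\di t\\
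&\le C\sqrt D\Big(\lambda^{\frac d2+1}5^{-\tau_*}\sqrt{K/\nu}+\lambda^{\frac d2-1}5^{\tau_*}\sqrt{\nu/K}\Big)=2C\lambda^{d/2}\sqrt D .
\end{align*}
The left hand side is at least $\lambda^d|J|-C\lambda^{d/2}R_\nu(\frac13)^{1/2}$. This proves the bound on $D$.

\emph{The error.} We have $u^0_1=u^0_{2/3}$ and $u^\nu_1=P_{\nu/3}u^\nu_{2/3}$, so $\norm{\nabla u^\nu_1}_2\le C\nu^{-1/2}\norm{u_0}_2$ by \eqref{eq:Q}. Since $5^{-K/3}\le\nu^2$, \eqref{eq:phi} gives
\[
\lambda^d|J|\le|\langle u^0_1-u^\nu_1,\varphi_{2/3}\rangle|+|\langle u^\nu_1,\varphi_{2/3}\rangle|\le C\lambda^{d/2}\big(R_\nu(1)^{1/2}+\nu\norm{u_0}_2\big).\qedhere
\]
\end{proof}

\subsection{Creating a jump}
To keep $J$ away from zero on very small balls, we first make the solution discontinuous. Points of $\TT^d$ near the origin are identified with points of $\R^d$.

\begin{lemma}\label{lem:jump}
There is $\beta=\beta(p)\in(0,1)$ such that, for every small $\eps>0$, there is a time independent divergence free field $W$ with $\norm{\nabla W}_{p+2}\le1$ and the following property. The solution of the transport equation with field $W$ satisfies $u^0_{1/3}=u_0\circ Y$, where $Y$ preserves the measure, and for all small $\lambda$
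\[
|Y(x)-\sgn(x_1)\,\eps e_1|\le C\lambda^\beta\qquad\text{for a.e.\ $x$ with }|x|\le5\lambda,\ |x_1|\ge\lambda^2 .
\]
The constant $C$ and the threshold for $\lambda$ may depend on $\eps$.
\end{lemma}

\begin{proof}
Let $\alpha=1/(p+2)$, $\kappa=3\eps^\alpha/\alpha$ and $x'=(x_1,x_2)$. Take $\chi\in C_c^\infty(\{|x'|<\frac12\})$ equal to $1$ on $\{|x'|\le\frac14\}$, and set
\[
\psi=\kappa\,x_1x_2|x'|^{-\alpha}\chi(x'),\qquad W=(-\partial_2\psi,\partial_1\psi,0,\dots,0).
\]
The field is continuous, it is smooth off $\{x'=0\}$, and $|\nabla W|\le C\kappa|x'|^{-\alpha}$. Hence $\norm{\nabla W}_{p+2}\le1$ for small $\eps$. Let $Y$ be the regular Lagrangian flow of $-W$ at time $\frac13$, so that $u^0_{1/3}=u_0\circ Y$ \cite{DL,Ambrosio}.

Almost every trajectory $X$ of this flow is an integral curve of $-W$. While $0<|X'|\le\frac14$ it solves
\[
\dot X_1=\kappa\frac{X_1}{|X'|^{\alpha}}\Big(1-\alpha\frac{X_2^2}{|X'|^2}\Big),\qquad\dot X_2=-\kappa\frac{X_2}{|X'|^{\alpha}}\Big(1-\alpha\frac{X_1^2}{|X'|^2}\Big),
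\]
and its other coordinates are constant. By symmetry assume $x_1\ge\lambda^2$. Then $X_1$ increases, $|X_2|\le5\lambda$, and $\frac{\di}{\di t}X_1^\alpha\le\alpha\kappa$. Thus $X_1^\alpha\le\eps^\alpha+(5\lambda)^\alpha$ up to time $\frac13$, and the trajectory stays in $\{0<|X'|<\frac14\}$.

As long as $X_1\le\sqrt\lambda$, we have $\frac{\di}{\di t}\log X_1\ge c\lambda^{-\alpha/2}$. So $X_1$ reaches $\sqrt\lambda$ within time $C\lambda^{\alpha/2}\log(1/\lambda)$. From then on $X_2^2/|X'|^2\le25\lambda$, and therefore $\frac{\di}{\di t}X_1^\alpha\ge\alpha\kappa(1-C\lambda)$. It follows that $X_1(\frac13)^\alpha=\eps^\alpha+O(\lambda^{\alpha/3})$, which is the claim with $\beta=\alpha/3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:construction}}
After permuting the coordinates we may assume that $\partial_1u_0\not\equiv0$. Then for all small $\eps>0$ the function
\[
\delta(z):=u_0(z+\eps e_1)-u_0(z-\eps e_1)
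\]
is nonzero on a set of positive measure. Fix such an $\eps$, and let $W,Y$ be given by Lemma \ref{lem:jump}. The balls
\[
B^m:=B_{\lambda_m}(4\lambda_me_2)\subset B_{5\lambda_m}(0),\qquad m\ge4,
\]
are pairwise disjoint. For $z\in\TT^d$ define
\[
J_m(z):=\int_{B_1}u_0\big(z+Y(4\lambda_me_2+\lambda_my)\big)\rho_0(y)\di y .
\]
By \eqref{eq:half}, $\delta(z)=\int u_0(z+\sgn(y_1)\eps e_1)\rho_0(y)\di y$. On $\{|y_1|\ge\lambda_m\}$ we use Lemma \ref{lem:jump} and the inequality $\norm{u_0(\cdot+h)-u_0}_1\le|h|\norm{\nabla u_0}_2$. On the remaining strip we use the boundedness of $u_0$. For large $m$ this gives
\[
\int_{\TT^d}|J_m(z)-\delta(z)|\di z\le C\lambda_m^\beta\norm{\nabla u_0}_2+C\lambda_m\norm{u_0}_\infty .
\]
The right hand side is summable in $m$, so $J_m(z)\to\delta(z)$ for a.e.\ $z$. Choose such a point with $\delta(z)\ne0$. By translation invariance we may assume that $z=0$. Then there are $c>0$ and $m_0\ge4$ with $|J_m(0)|\ge c$ for all $m\ge m_0$.

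We now define the field. For $t<\frac13$ let $b_t=W$. For $\frac13<t<\frac23$ let $b_t$ be given by \eqref{eq:patch} with speed $K_m$ in each $B^m$, $m\ge m_0$, and let it vanish elsewhere. For $t>\frac23$ let $b_t=0$. The pieces have disjoint supports, so their sum converges in $W^{1,p}$, and $\norm{\nabla b_t}_p^p\le\max\{1,C_0S\}$.

Theorem \ref{thm:upper}, applied on $[0,\frac13]$ with the exponent $p+2$, gives $R_\nu(\frac13)\le C\log(1/\nu)^{-p-2}$. If \eqref{eq:conditions} holds and $\nu$ is small, then $\lambda_m\ge\sqrt\nu$, and Lemma \ref{lem:ball} in $B^m$ yields
\[
\min\{D_\nu(1),R_\nu(1)\}^{1/2}\ge c\lambda_m^{d/2}-C\log(1/\nu)^{-(p+2)/2}.
\]
Here $c$ and $C$ do not depend on $m$, $\nu$ or the sequence $(K_m)$. By the second condition in \eqref{eq:conditions}, the last term is at most half of the first when $\nu<\nu_0$.\qed

\section{The endpoint estimate on the dissipation and consequences}\label{sec:log}

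\subsection{Proof of Theorem \ref{thm:upper}}
We prove a more flexible estimate, valid for every bounded datum.

\begin{proposition}\label{prop:general}
Let $b$ be as in Theorem \ref{thm:upper}, $\norm{u_0}_\infty\le1$, $1<q\le a<\infty$ and $r>\nu t>0$. Put $L=\log(r/(\nu t))$. Suppose that $|\nabla b|\le g_1+g_2$ on $(0,t)\times\TT^d$ with $g_1,g_2\ge0$, and set
\[
A_1=\frac1L\int_0^t\norm{g_1(\tau)}_a\di\tau,\qquad A_2=\frac1L\int_0^t\norm{g_2(\tau)}_q\di\tau .
\]
Then
\[
D_\nu(t)+R_\nu(t)\le C_{a,q}\big(Q_r(u_0)+A_1^a+A_2^q\big).
\]
\end{proposition}

\begin{proof}
Write $u=u^\nu$, $v=u^0$ and
\[
\Theta_s(\tau):=\norm{u_0}_2^2-\langle P_su_\tau,P_sv_\tau\rangle,\qquad s\ge0 .
\]
By \eqref{eq:energy} for $u$ and for $v$,
\begin{equation}\label{eq:defect}
D_\nu(t)+R_\nu(t)=2\Theta_0(t).
\end{equation}
Since $\norm{u_\tau}_2,\norm{v_\tau}_2\le\norm{u_0}_2$, we have
\begin{equation}\label{eq:dominate}
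\Theta_s\ge\norm{u_0}_2^2-\tfrac12\norm{P_su}_2^2-\tfrac12\norm{P_sv}_2^2\ge\tfrac12\big(Q_s(u)+Q_s(v)\big).
\end{equation}
The operator $1-P_{2s}$ is symmetric and nonnegative. Hence
\begin{equation}\label{eq:compare}
\Theta_0=\Theta_s-\langle u,(1-P_{2s})v\rangle\le\Theta_s+\tfrac12\big(Q_s(u)+Q_s(v)\big)\le2\Theta_s .
\end{equation}
For $s\ge\nu t$, combining \eqref{eq:pairing}, \eqref{eq:Q} and \eqref{eq:dominate} gives
\begin{equation}\label{eq:ode}
\partial_\tau\Theta_s=-\cC_s(u,v)+\nu\langle\nabla P_su,\nabla P_sv\rangle\le|\cC_s(u,v)|+\frac{\nu}{2s}\Theta_s\le|\cC_s(u,v)|+\frac{\Theta_s}{2t}.
\end{equation}

Let $\mu$ be the measure \eqref{eq:mu} with $s_0=\nu t$. Set $Z(\tau)=\int\Theta_s(\tau)\di\mu(s)$ and $Z_*=\sup_{[0,t]}Z$, which is finite. By \eqref{eq:dominate}, the quantity $z$ of Proposition \ref{prop:flux} is at most $Z_*$ at every time. Moreover $Z(0)=\int Q_s(u_0)\di\mu\le Q_r(u_0)$. Integrating \eqref{eq:ode} in $\mu$ and in time, we obtain
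\[
Z_*\le Q_r(u_0)+\tfrac12Z_*+C_{a,q}\big(A_1Z_*^{1-1/a}+A_2Z_*^{1-1/q}\big).
\]
Young's inequality gives $Z_*\le C_{a,q}(Q_r(u_0)+A_1^a+A_2^q)$. Finally, $D_\nu(t)+R_\nu(t)\le4Z_*$ by \eqref{eq:defect} and \eqref{eq:compare}.
\end{proof}

To obtain Theorem \ref{thm:upper}, normalize $\norm{u_0}_\infty=1$ and take $a=q=p$, $g_1=|\nabla b|$, $g_2=0$ and $r=\sqrt{\nu t}$. Then $L=\frac12\log(1/(\nu t))$, and $Q_r(u_0)\le2\sqrt{\nu t}\,\norm{\nabla u_0}_2^2$ by \eqref{eq:Q}.\qed

\subsection{Summability over the diffusivities}
We prove Theorem \ref{thm:single}(i) by a Marcinkiewicz splitting. Normalize $\norm{u_0}_\infty=1$ and let $M=\norm{\nabla b}_{L^1_tL^p_x}$. If $M=0$ the claim follows from \eqref{eq:upper}, so assume $M>0$. Define
\[
\di\pi(\tau):=\frac{\norm{\nabla b_\tau}_p}{M}\di\tau,\qquad h_\tau:=M\frac{|\nabla b_\tau|}{\norm{\nabla b_\tau}_p},
\]
with $h_\tau=0$ when $\nabla b_\tau=0$. Then $\pi$ is a probability measure on $[0,1]$ and $\norm{h_\tau}_p\le M$.

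Fix $a=2p$ and $q=(1+p)/2$. For $\nu\in I_j$ apply Proposition \ref{prop:general} with
\[
r=\sqrt\nu,\qquad g_1=|\nabla b|\mathbf 1_{\{h\le2^j\}},\qquad g_2=|\nabla b|\mathbf 1_{\{h>2^j\}}.
\]
Here $L\ge2^{j-1}$. By Jensen's inequality,
\[
A_1^a\le\Big(2^{1-j}\int\norm{h_\tau\mathbf 1_{\{h_\tau\le2^j\}}}_a\di\pi\Big)^a\le2^a\iint_{\{h\le2^j\}}(2^{-j}h)^a\di x\di\pi,
\]
and in the same way $A_2^q\le2^q\iint_{\{h>2^j\}}(2^{-j}h)^q\di x\di\pi$. Therefore
\[
\sup_{\nu\in I_j}\big(D_\nu(1)+R_\nu(1)\big)\le C_p\,e^{-2^{j-1}}\norm{\nabla u_0}_2^2+C_p\iint\min\{(2^{-j}h)^a,(2^{-j}h)^q\}\di x\di\pi .
\]
Since $q<p<a$, summing two geometric series gives
\[
\sum_j2^{jp}\min\{(2^{-j}h)^a,(2^{-j}h)^q\}\le C_ph^p .
\]
The claim follows from $\iint h^p\di x\di\pi\le M^p$.\qed

\subsection{Unbounded data}
We prove Theorem \ref{thm:unbounded}.

\emph{Upper bounds.} The quantity $D_\nu(t)+R_\nu(t)$ is a nonnegative quadratic form in $u_0$, and by \eqref{eq:defect} it is at most $4\norm{u_0}_2^2$. Let
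\[
\eta:=\Big(\frac{\int_0^t\norm{\nabla b_\tau}_p\di\tau}{\log(1/(\nu t))}\Big)^p .
\]
Split $u_0$ into its truncation at height $H$ and the remainder. Truncation does not increase $\norm{\nabla u_0}_2$, and the remainder has squared $L^2$ norm at most $H^{2-q}\norm{u_0}_q^q$. By Theorem \ref{thm:upper},
\[
D_\nu(t)+R_\nu(t)\le C_p\big(\sqrt{\nu t}\,\norm{\nabla u_0}_2^2+H^2\eta+H^{2-q}\norm{u_0}_q^q\big).
\]
Choose $H=\eta^{-1/q}\norm{u_0}_q$, or let $H\to\infty$ if $\eta=0$. This proves the first assertion, with a constant independent of $q$.

Now write $L=\log(1/\nu)$, so that $\eta\le L^{-p}$ for $b\in\cB_1$ and $t=1$. For $d\ge3$ take $q=2d/(d-2)$ and use Sobolev's inequality. For $d=2$ take $q=p\log L$ and use $\norm{u_0}_q\le C\sqrt q\,\norm{u_0}_{W^{1,2}}$. This gives the two upper bounds.

\emph{Lower bounds.} Let $m$ be the least integer with $C_0\lambda_m^d(10L)^p\le1$, and put $\lambda=\lambda_m$, so that $\lambda^d\sim L^{-p}$. Let $b$ mix the ball $B^m$, with centre $x_0=4\lambda e_2$, at speed $10L$, and let it vanish outside this ball for $\frac13<t<\frac23$.

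If $d\ge3$, take $b_t=0$ for $t<\frac13$ and
\[
u_0(x)=c\,\lambda^{1-d/2}\rho_0\big((x-x_0)/\lambda\big),
\]
with $c$ small enough that $\norm{u_0}_{W^{1,2}}\le1$. Then $J\sim\lambda^{1-d/2}$ and $R_\nu(\frac13)\le C\nu$. Lemma \ref{lem:ball} gives $\min\{D_\nu(1),R_\nu(1)\}\gtrsim\lambda^2\sim L^{-2p/d}$.

If $d=2$, fix a small $\eps$ and take $b_t=W$ from Lemma \ref{lem:jump} for $t<\frac13$. With $N=\frac\beta2\log(1/\lambda)$, let
\[
u_0(x)=c\,N^{-1/2}\min\Big\{N,\log_+\frac{\eps}{|x-\eps e_1|}\Big\}.
\]
Again $\norm{u_0}_{W^{1,2}}\le1$ for small $c$. This function equals $c\sqrt N$ within distance $\eps\lambda^{\beta/2}$ of $\eps e_1$, and it vanishes within distance $\eps$ of $-\eps e_1$. Lemma \ref{lem:jump} and \eqref{eq:half} give $J=c\sqrt N(1+O(\lambda))$. Theorem \ref{thm:upper} with the exponent $p+2$ gives $R_\nu(\frac13)\le CNL^{-p-2}$. By Lemma \ref{lem:ball}, $\min\{D_\nu(1),R_\nu(1)\}\gtrsim\lambda^2N\sim L^{-p}\log L$.\qed

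\subsection{The case $p=1$}
We explain why \cite{BC} rules out \eqref{eq:upper} for $p=1$. It suffices to take $d=2$. Let $A=\{0\le x_2<\frac12\}$. By \cite[Theorem 1.2]{BC}, for every $M\ge1$ there is a smooth divergence free field $b$ with $\norm{\nabla b}_{L^1_tL^1_x}\le CM$ and the following property. If $\Phi$ is its flow at time $1$ and $\eps=e^{-M\log M}$, then $f=\mathbf 1_{\Phi(A)}-\frac12$ has average at most $\eps$ in absolute value on every ball of radius $\eps$.

Take $\nu=\eps$. Comparing $P_\nu f$ with its averages on these balls and using \eqref{eq:Q}, we get
\[
\norm{P_\nu f}_2\le\eps+\eps\norm{\nabla P_\nu f}_2\le2\sqrt\eps .
\]
Fix a smooth $u_0$ within distance $\frac1{10}$ of $\mathbf 1_A-\frac12$ in $L^2$, so that $\norm{u_0}_2\ge\frac25$. Use the field $\theta^{-1}b(t/\theta,x)$ for $t<\theta$ and the zero field afterwards. This does not change the $L^1_tL^1_x$ norm of the gradient. As $\theta\to0$, the solution $u^\nu_1$ converges in $L^2$ to $P_\nu(u_0\circ\Phi^{-1})$, whose norm is at most $\frac1{10}+2\sqrt\eps$. Hence $D_\nu(1)\ge\frac1{10}$ for $M$ large and $\theta$ small. On the other hand, the right hand side of \eqref{eq:upper} with $p=1$ is $O(1/\log M)$.

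\end{document}
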